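\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Quasi-energy degeneracy and the last invariant circle in quantum kicked rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degeneracies of the spectrum have been proposed as a test of quantum ergodicity and mixing. In the quantum kicked rotor (QKR) they were seen numerically to drop near the kicking strength at which the last classical invariant circle breaks. We prove an exact form of this correspondence. With effective Planck constant $2\pi/N$, we compare the quasi-energies for periodic and antiperiodic boundary conditions in momentum. For all but countably many kicking strengths, the difference of the two unnormalized level densities tends weakly to zero as $N\to\infty$ if and only if the classical rotor has an invariant circle. With a KAM circle, all levels pair up to every order in $1/N$. With no circle, the number of unpaired levels diverges along a set of even $N$ of density one. The main step is to show that periodic orbits of the standard map have rationally independent actions, apart from symmetries and periods $1$, $2$ and $4$, so that they cannot cancel in the trace formula. We also bound the degeneracy parameters $\eta$ and $\zeta$ from below by an area in classical phase space.
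\end{abstract}
\maketitle

\section{Introduction}

A classical system can equilibrate only if its trajectories are free to travel through phase space. For an area-preserving twist map, travel in momentum is blocked exactly when there is an invariant circle. A quantum system has no trajectories, and one would like to read the corresponding information from its spectrum.

Von Neumann based his quantum ergodic theorem on the absence of degenerate levels and degenerate gaps~\cite{vN}. Zhang, Quan and Wu adopted these two conditions as the eigen-energy (EE) definitions of quantum ergodicity and mixing~\cite{ZQW}. Jiang, Chen and Wu tested the definitions on the quantum kicked rotor (QKR)~\cite{JCW}. They computed two parameters, $\eta$ for the degeneracy of quasi-energies and $\zeta$ for that of their gaps. Both have a plateau at small kicking strength $K$ and fall near $K_c\approx0.9716$, where the last invariant circle is believed to break~\cite{Greene}. The agreement was numerical, and the plateau was left unexplained. Their phase space method was developed further in Refs.~\cite{YCW,HW}.

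There is a known mechanism by which invariant tori create degeneracy. Shnirelman showed that Kolmogorov-Arnold-Moser (KAM) tori separating symmetric regions produce nearly degenerate levels~\cite{Shn,DR}. Chirikov and Shepelyansky observed this effect in a kicked rotor~\cite{CS}.

The converse, that a degeneracy must be lifted once the last circle is gone, has to our knowledge not been proved. Guarneri showed that the quasi-energy bands at a primitive resonance are never exactly flat~\cite{Gua}, but this holds for every $K\ne0$ and does not see the threshold. Dittrich {\it et al.} related band structure to periodic orbits that wind around the unit cell~\cite{DMSS}. Their analysis uses Berry's diagonal approximation~\cite{Berry}, which assumes that distinct orbits do not interfere systematically. In rigorous work such interference is usually excluded by perturbing the system in an infinite-dimensional space~\cite{PS}. The classical rotor has only the parameter $K$.

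In this work we prove the converse. We use Ax's theorem on exponential functions~\cite{Ax} to show that varying $K$ alone makes the actions of periodic orbits independent (Theorem~\ref{t:act}). This gives a necessary and sufficient condition for the existence of an invariant circle in terms of quasi-energies only (Theorem~\ref{t:crit}). It needs neither small nor large $K$, and it covers non-smooth circles. We then turn it into statements about individual levels (Theorem~\ref{t:lev}). Finally, we show that $\eta$ and $\zeta$ stay above their minimum as long as one KAM circle survives (Theorem~\ref{t:eta}).

\section{Kicked Rotor}

The classical kicked rotor is the standard map $F$ of the cylinder,
\be
\theta_{j+1}=\theta_j+l_j\,,\qquad l_{j+1}=l_j+K\sin\theta_{j+1}\,,\qquad K>0\,.
\ee
It commutes with the translation $l\to l+2\pi$ and the inversion $(\theta,l)\to(-\theta,-l)$.

An {\it invariant circle} is an invariant simple closed curve going around the cylinder. It is a {\it KAM circle} if it is a $C^\infty$ graph on which $F$ is $C^\infty$ conjugate to a rotation by $\omega$, with $\omega/2\pi$ Diophantine. We take the rotation number $\omega\in\RR$ to be the time average of $l$. There is a KAM circle at $K=0.9716$~\cite{FHL}. There is no invariant circle at $K=0.9718$~\cite{Jun}, nor for any $K\ge63/64$~\cite{MP}.

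The Floquet operator of QKR is
\be
U=e^{-iK\cos\theta/\hbar}\,e^{-i\hat l^2/2\hbar}\,,\qquad \hat l\ket n=\hbar n\ket n\,,\quad n\in\ZZ\,.
\ee
As in Ref.~\cite{JCW}, the effective Planck constant is $\hbar=2\pi/N$, and $N$ is always even. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-p})$ for every $p$.

\subsection{Quasi-energy bands}

Since $U_{m+N,n+N}=U_{mn}$, the operator $U$ preserves the boundary condition $\psi_{n+N}=e^{-i\kappa}\psi_n$~\cite{IS}. On such sequences it acts as the unitary matrix
\be
(U_\kappa)_{rs}=\sum_{d\in\ZZ}U_{r+dN,s}\,e^{id\kappa}\,,\qquad 0\le r,s<N\,.
\label{bloch}
\ee
Its eigenvalues are $e^{-iE_j(\kappa)}$, and the quasi-energies $E_j$ and the eigenvectors can be chosen analytic in $\kappa$. The matrix used for the scan over $K$ in Ref.~\cite{JCW} is $U_0$. A rotor with momentum period $2N$ has the Floquet matrix $U_0\oplus U_\pi$.

The sequences $\psi_n=e^{-in\theta}/\sqrt N$, with $\theta\in\hbar\ZZ+\kappa/N$ modulo $2\pi$, form an orthonormal basis. Gauss' sum gives, in this basis,
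\be
\braket{\theta|U_\kappa|\theta'}=\frac{e^{-i\pi/4}}{\sqrt N}\exp\frac i\hbar\Big[\frac{(\theta-\theta')^2}{2}-K\cos\theta\Big]\,.
\label{kernel}
\ee

\subsection{Periodic orbits and their actions}

A {\it cycle} of length $t$ is a sequence $x_j\in\RR/2\pi\ZZ$ with $x_{j+t}=x_j$ and
\be
x_{j+1}+x_{j-1}\equiv2x_j+K\sin x_j\,.
\label{rec}
\ee
Here and below $\equiv$ means equality modulo $2\pi$. Cycles of length $t$ correspond to the fixed points of $F^t$ on the torus. For $x\in\RR^t$, with $x_{t+1}=x_1$, let
\be
W(x)=\sum_{j=1}^t\Big[\frac{(x_{j+1}-x_j)^2}{2}-K\cos x_j\Big]\,.
\ee
Then $x$ represents a cycle exactly when $\nabla W(x)=2\pi m$ for some $m\in\ZZ^t$. We define its action and winding number by
\be
\sigma=\frac{W(x)}{2\pi}-m\cdot x\,,\qquad w=\sum_jm_j=\frac K{2\pi}\sum_j\sin x_j\,.
\ee
Replacing $x$ by $x+2\pi q$, $q\in\ZZ^t$, changes $\sigma$ by $-2\pi m\cdot q-\pi\sum_j(q_{j+1}-q_j)^2$. The last sum is even, so $\sigma$ is well defined modulo $2\pi$. On the cylinder the orbit gains momentum $2\pi w$ every $t$ kicks. We denote the Hessian of $W$ at $x$ by $H$, and its number of negative eigenvalues by $\mu$.

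The link between winding orbits and invariant circles is due to Addas-Zanata~\cite{AZ}. The symmetries of the rotor give a short proof of the version we need.

\begin{lemma}\label{l:wind}
If $F$ has an invariant circle, every cycle has $w=0$. Otherwise, for infinitely many odd $t$ there is a cycle with least period $t$ and $w=1$.
\end{lemma}

\begin{proof}
The translates of an invariant circle confine every orbit, which gives the first claim. For the second we use Birkhoff's theorem: if all forward orbits starting in $\{l<0\}$ stay below a fixed height, there is an invariant circle~\cite{Meiss}. The curve $F^s\{l=0\}$ bounds the region $F^s\{l<0\}$ from above. So, without an invariant circle, the maximum of $l_s$ over orbits with $l_0=0$ is unbounded in $s$.

For infinitely many $s$, the function $\theta_0\mapsto l_s+l_{s-1}\ge2l_s-K$ therefore exceeds $2\pi$ somewhere. It vanishes at $\theta_0=0$, so it takes the value $2\pi$. The corresponding orbit, lifted to the plane, has $\theta_1=\theta_0$ and $\theta_{s+1}=\theta_{s-1}+2\pi$. Two consecutive angles determine an orbit, hence
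\[
\theta_j=\theta_{1-j}\,,\qquad \theta_j=\theta_{2s-j}+2\pi(j-s)\,.
\]
With $t=2s-1$ we obtain $\theta_j=\theta_{j-t}+2\pi(j-s)$. This is a cycle with $w=1$. It cannot repeat a shorter cycle, because the number of repetitions would divide $w$.
\end{proof}

Equation~(\ref{rec}) has three symmetries: the shift $x_j\to x_{j+1}$, the reversal $x_j\to x_{-j}$ and the inversion $x_j\to-x_j$. They preserve $\sigma$, $|w|$ and the spectrum of $H$. A {\it family} $\gamma$ consists of a cycle, taken with its least period $t_\gamma$, and all its images under the symmetries. We write $n_\gamma$ for the number of its members, $\sigma_\gamma$ for their action and $\pm w_\gamma$ for their winding numbers. A family is {\it long} if $t_\gamma\notin\{1,2,4\}$.

\begin{theorem}\label{t:act}
Consider finite sums $\Phi=\sum_\gamma k_\gamma\sigma_\gamma$ over distinct families, with integer coefficients, such that $k_\gamma\neq0$ for at least one long family.
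\begin{enumerate}
\item[(a)] If the families are continued analytically over an interval of $K$, then $\Phi$ is not constant on that interval.
\item[(b)] There is a countable set $\mathcal E$ such that, for $K\notin\mathcal E$, no such $\Phi$ lies in $2\pi\ZZ$, and every cycle of every length has $\det H\ne0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a:act}. Some restriction on the period is necessary. For example, if $K\sin\xi=2\pi$, the actions of the fixed points $\xi$ and $\pi-\xi$ add up to $-\pi$.

\subsection{Quantum-classical correspondence of traces}

We derive the usual trace formula for maps~\cite{Tabor}, keeping the dependence on $\kappa$. Choose $\chi\in C_c^\infty(\RR^t)$ with $\sum_{q\in\ZZ^t}\chi(x+2\pi q)=1$. By Eq.~(\ref{kernel}), $\Tr U_\kappa^t$ is $(iN)^{-t/2}$ times the sum of $\chi e^{iW/\hbar}$ over the grid $(\hbar\ZZ+\kappa/N)^t$. Poisson summation gives the identity
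\be
\Tr U_\kappa^t=(2\pi i\hbar)^{-t/2}\sum_{m\in\ZZ^t}e^{i\kappa\sum_jm_j}\int\chi(x)\,e^{i[W(x)-2\pi m\cdot x]/\hbar}\,dx\,.
\label{poisson}
\ee
For large $|m|$ the gradient of $W-2\pi m\cdot x$ has size at least $|m|$ on the support of $\chi$. Integration by parts then shows that all terms without a stationary point add up to $O(N^{-\infty})$.

The stationary points represent cycles. For $K\notin\mathcal E$ they are nondegenerate, so there are finitely many cycles of each length. The method of stationary phase gives
\be
\Tr U_\kappa^t=\sum_{\text{cycles of length }t}\frac{e^{iN\sigma+iw\kappa-i\pi\mu/2}}{\sqrt{|\det H|}}+O(N^{-1})\,.
\label{trace}
\ee

\section{Ergodicity, mixing and the last invariant circle}

EE ergodicity fails when levels coincide, and EE mixing then fails too. In the rotor with momentum period $2N$, we ask whether the levels of $U_0$ coincide with those of $U_\pi$. We first compare the two level densities, without dividing by $N$. Their difference has the Fourier coefficients
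\be
D_t=\sum_{j=1}^N\big[e^{-itE_j(0)}-e^{-itE_j(\pi)}\big]\,.
\ee
For $K\notin\mathcal E$, grouping Eq.~(\ref{trace}) into families gives
\be
D_t=\sum_{\gamma:\ t_\gamma|t}b_{\gamma,t}\,z_\gamma^{\,t/t_\gamma}+O(N^{-1})\,,\qquad z_\gamma=e^{iN\sigma_\gamma}\,.
\label{Dt}
\ee
Here $b_{\gamma,t}=2n_\gamma e^{-i\pi\mu/2}|\det H|^{-1/2}$ if $w_\gamma t/t_\gamma$ is odd, and $b_{\gamma,t}=0$ otherwise. The quantities $H$ and $\mu$ belong to the cycle repeated to length $t$.

\begin{theorem}\label{t:crit}
If $F$ has an invariant circle, then $D_t=O(N^{-\infty})$ for every $t$. If $F$ has none and $K\notin\mathcal E$, then for infinitely many $t$
\be
\lim_{n\to\infty}\frac1n\sum_{N=2,4,\dots,2n}|D_t|^2\ \ge\sum_{\gamma\ {\rm long},\ t_\gamma|t}|b_{\gamma,t}|^2\ >0\,.
\label{diag}
\ee
Thus, for $K\notin\mathcal E$, an invariant circle exists if and only if $D_t\to0$ for every $t$.
\end{theorem}

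\begin{proof}
Only terms of Eq.~(\ref{poisson}) with odd $\sum_jm_j$ contribute to $D_t$. If there is an invariant circle, they have no stationary points by Lemma~\ref{l:wind}.

Now let $K\notin\mathcal E$. Take finitely many families, and draw $N$ uniformly from $\{2,4,\dots,2n\}$. The average of $\prod_\gamma z_\gamma^{k_\gamma}$ tends to $1$ if $2\sum k_\gamma\sigma_\gamma\in2\pi\ZZ$, and to $0$ otherwise. So the phases $z_\gamma$ have a limiting joint distribution. By Theorem~\ref{t:act}(b) it has the following property:
\begin{quote}
(P) The long phases are uniform on the unit circle, independent of one another, and independent of all remaining variables.
\end{quote}
All cross terms in $|D_t|^2$ that involve a long family therefore average to zero. This gives the first inequality in Eq.~(\ref{diag}), and Lemma~\ref{l:wind} gives the second.
\end{proof}

For odd $t$ and $K<2\pi$, the only other families in Eq.~(\ref{Dt}) are fixed points with $w=0$. The first inequality is then an equality: the diagonal approximation is exact.

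We next look at individual levels. Let $u_N(\delta)$ be the least number of levels that must be removed from each of $U_0$ and $U_\pi$ so that the rest can be matched one to one within distance $\delta$ on the circle. We also use a Thouless number~\cite{ET},
\be
g_N=\frac1{2\pi}\sum_{j=1}^N\int_0^{2\pi}|E_j'(\kappa)|\,d\kappa\,.
\ee
It is the average total variation of a band, in units of the mean level spacing.

\begin{theorem}\label{t:lev}
(a) If $F$ has a KAM circle, then $g_N=O(N^{-\infty})$. In particular, $u_N(N^{-p})=0$ for every $p$ and all large $N$.

(b) Fix an integer $\nu\ge1$ and a positive sequence $\epsilon_N\to0$. If $F$ has no invariant circle and $K\notin\mathcal E$, then
\be
u_N(\epsilon_N/N)>\nu\qquad\text{and}\qquad g_N>\epsilon_N
\label{lift}
\ee
for all even $N$ outside a set of density zero.

(c) Let $I$ be a bounded interval of kicking strengths without invariant circles. The Lebesgue measure of the set of $K\in I$ for which Eq.~(\ref{lift}) fails tends to zero as $N\to\infty$.
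\end{theorem}

\begin{proof}
Part (a) is proved in Appendices~\ref{a:bar} and \ref{a:count}.

For (b), put $r=2\nu+1$. By Lemma~\ref{l:wind} there are long families $\gamma_1,\dots,\gamma_r$ with winding number $\pm1$ and periods $t_1<\dots<t_r$. Let $\mathbf D=(D_{t_1},\dots,D_{t_r})$, and let $Y\subset\CC^r$ be the set of vectors with components
\[
\sum_{k=1}^{\nu}\big(e^{-it_i\alpha_k}-e^{-it_i\beta_k}\big)\,,\qquad \alpha_k,\beta_k\in[0,2\pi]\,.
\]
The set $Y$ is compact, contains $0$, and has Hausdorff dimension at most $2\nu$.

If $u_N(\epsilon_N/N)\le\nu$, the matched levels contribute at most $t\epsilon_N$ to $D_t$. If $g_N\le\epsilon_N$, then $|D_t|\le2\pi t\epsilon_N$. So whenever Eq.~(\ref{lift}) fails, $\mathbf D$ is within $O(\epsilon_N)$ of $Y$.

We claim that the limiting distribution of $\mathbf D$ gives $Y$ probability zero. Fix all variables except $z_{\gamma_1},\dots,z_{\gamma_r}$. By Eq.~(\ref{Dt}), the $i$th component of the limit has the form
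\[
b_{\gamma_i,t_i}\,z_{\gamma_i}+\text{(a polynomial in $z_{\gamma_1},\dots,z_{\gamma_{i-1}}$)}\,,\qquad b_{\gamma_i,t_i}\ne0\,.
\]
This triangular map of $\CC^r$ has a polynomial inverse. The preimage of $Y$ thus has dimension at most $2\nu<r$, and it meets the $r$-dimensional torus of phases in a null set. Property (P) and Fubini's theorem prove the claim.

By weak convergence, the upper density of failures is at most the limiting probability of any closed neighborhood of $Y$. Shrinking the neighborhood proves (b).

For (c), take $K_0\in I\setminus\mathcal E$ and choose the $\gamma_i$ at $K_0$. By the implicit function theorem and compactness, the cycles of lengths $t_1,\dots,t_r$ continue analytically and nondegenerately over a small interval $J$ around $K_0$, and no others appear. Equation~(\ref{Dt}) holds uniformly on $J$, with continuous coefficients.

Draw $K$ uniformly from $J$. For $\Phi$ as in Theorem~\ref{t:act}(a) and continuous $f$, we have $\int_Jf\,e^{iN\Phi}dK\to0$ by the Riemann-Lebesgue lemma, since $\Phi$ is analytic and not constant. Hence every limit point of the joint distribution of $K$ and the $z_\gamma$ has property (P), with $K$ among the remaining variables. The argument for (b) shows that the measure of failures in $J$ tends to zero. Finitely many such intervals cover $I$ up to arbitrarily small measure.
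\end{proof}

With a KAM circle, the rotor of period $2N$ thus violates EE ergodicity at every level, to all orders in $\hbar$. When the last circle is gone, this complete pairing is destroyed. Since $\nu$ is arbitrary, a diagonal argument gives $u_N(\epsilon_N/N)\to\infty$ along a set of even $N$ of density one. Part (c) describes a scan over $K$ at one large $N$, and it applies to every bounded interval above $63/64$.

We finally return to $U_0$ alone. The parameters $\eta$ and $\zeta$ of Ref.~\cite{JCW} count pairs of levels, or pairs of gaps, that fall in a common bin of width $\delta$. We average over the position of the bin edges. With $d_{jk}$ the distance on the circle between $E_j(0)$ and $E_k(0)$, this gives
\be
\eta=\frac1N\sum_{j,k}\Big(1-\frac{d_{jk}}\delta\Big)_+\,,\qquad
\zeta=\binom N2^{-1}\sum_{j<k}\ \sum_{j'<k'}\Big(1-\frac{|d_{jk}-d_{j'k'}|}\delta\Big)_+\,.
\label{etazeta}
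\ee
Both are at least $1$. Let $\mathcal A(K)$ be the supremum of ${\rm area}(\Omega)/2\pi^2$ over the annuli $\Omega$ bounded by two KAM circles with rotation numbers in $(0,\pi)$. The ratio is the fraction of the torus covered by $\Omega$ and $-\Omega$.

\begin{theorem}\label{t:eta}
Suppose $F$ has a KAM circle, and let $p>0$. At least $(\mathcal A-o(1))N$ levels of $U_0$ lie in disjoint doublets of opposite parity with splitting at most $N^{-p}$. For bin widths $N^{-p}\le\delta\le1$,
\be
\liminf_{N\to\infty}\eta\ge1+\mathcal A\,,\qquad\liminf_{N\to\infty}\zeta\ge(1+\mathcal A)^2\,.
\ee
Moreover, $\mathcal A(K)>0$, and $\mathcal A(K)\to1$ as $K\to0$.
\end{theorem}

The proof is in Appendix~\ref{a:count}. The whole area between the circles counts, including islands and chaotic layers. The theorem shows why $\eta$ and $\zeta$ cannot fall to their minimum on the plateau found in Ref.~\cite{JCW}, and it still applies at $K=0.9716$.

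\section{Conclusion}

We have proved that, apart from countably many kicking strengths, the quasi-energies of QKR decide whether the classical rotor has an invariant circle. A KAM circle forces degeneracy to all orders in $\hbar$. Without an invariant circle, winding orbits lift the degeneracy between the two boundary conditions, and the independence of their actions prevents cancellation. The classical property detected in this way is unbounded transport in momentum. It is weaker than classical ergodicity, since stable islands survive beyond $K_c$.

Three questions remain open. The set $\mathcal E$ is not explicit. For invariant circles that are not KAM circles, we prove agreement of the level densities but not pairing of individual levels. Above the threshold, we show that the number of unpaired levels diverges, but not that it is proportional to $N$, and we give no upper bound on $\eta$ or $\zeta$.

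\appendix

\section{Proof of the independence of actions}\label{a:act}

A {\it branch} is a cycle whose entries are real analytic functions of $K$ on an open interval. We fix finitely many branches on one interval and include all their images under the symmetries. Let $X$ be the finite set of their entries, lifted to real functions.

We use Ax's theorem~\cite{Ax} in the following form. If $n\ge1$ complex-valued analytic functions $f_1,\dots,f_n$ on an interval are linearly independent over $\QQ$ modulo constants, then $\CC(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\CC$.

\paragraph{Relations among the entries}

\begin{lemma}\label{l:ax}
There are $\xi_1,\dots,\xi_d\in X$ with the following properties.
\begin{enumerate}
\item[(i)] Each $x\in X$ is a constant in $\pi\ZZ$, or is $\pm\xi_c$ plus such a constant.
\item[(ii)] Modulo constants, the $\xi_c$ are linearly independent over $\QQ$, and so are the $\cos\xi_c$.
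\end{enumerate}
Moreover, $\det H$ does not vanish identically on any branch.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_n\in X$ forming a basis of the rational span of $X$ modulo constants. For $x\in X$ put $L_x=K\sin x$ and $R_x=K\cos x$. By Eq.~(\ref{rec}), $L_x$ is an affine function of $y=(y_1,\dots,y_n)$. Also
\be
R_x^2=(K-L_x)(K+L_x)\,,\qquad e^{ix}=(R_x+iL_x)/K\,.
\label{RL}
\ee
Thus every $e^{iy_k}$ is algebraic over $\CC(K,y)$. Ax's theorem, applied to the $iy_k$, shows that $K,y_1,\dots,y_n$ are algebraically independent over $\CC$. (For $n=0$ this is trivial.)

If $x$ is constant, then $\sin x=0$, since otherwise $K=L_x/\sin x$ would lie in $\CC[y]$. So the constant entries lie in $\pi\ZZ$, and they are exactly those with $L_x=0$. Group the other entries according to $L_x^2$, and choose one $\xi_c$ from each group. The identity $\sin^2x=\sin^2\xi_c$ forces $x+\xi_c$ or $x-\xi_c$ to be a constant in $\pi\ZZ$. This proves (i).

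Write $L_c$ and $R_c$ for $x=\xi_c$. The $2d$ polynomials $K\pm L_c$ are pairwise non-associate primes of $\CC[K,y]$. Hence no nonempty product of distinct $R_c^2$ is a square in $\CC(K,y)$. By Kummer theory, the field $\mathbb F=\CC(K,y,R_1,\dots,R_d)$ has, for each $c$, an automorphism $\tau_c$ over $\CC(K,y)$ that changes the sign of $R_c$ and fixes the other $R_{c'}$.

Applying $\tau_c$ to a linear relation among $1$ and the cosines shows that the coefficient of $\cos\xi_c$ is zero. Next suppose that $\sum k_c\xi_c$ is constant, with integers $k_c$. Then $\prod_ce^{ik_c\xi_c}$ is constant. By Eq.~(\ref{RL}), $\tau_c$ sends $e^{i\xi_c}$ to $-e^{-i\xi_c}$ and fixes the other factors. So $e^{2ik_c\xi_c}$ is constant and $k_c=0$. This proves (ii).

Finally, each $K^2-L_c^2$ has a square root in the field of formal Laurent series $\CC(y)((1/K))$. So $\mathbb F$ embeds in that field over $\CC(K,y)$, and every $R_x$ becomes $\pm K+O(1/K)$. This is an algebraic version of the anti-integrable limit~\cite{AA}. The matrix $H$ is a constant matrix plus ${\rm diag}(R_{x_j})$. Its determinant becomes $\pm K^t+O(K^{t-1})$, which is not zero.
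\end{proof}

\paragraph{An entry that identifies its branch}

Write $[x]$ for the class of $x\in X$ modulo constants. By Lemma~\ref{l:ax}, it is $0$ or one of the $\pm[\xi_c]$, and the $[\xi_c]$ are independent. If $[x]=[x']$, then $x-x'\in\pi\ZZ$.

\begin{lemma}\label{l:priv}
Let $x$ be a branch that is not $4$-periodic. It has a nonconstant entry $x_j$ with the following property. If an entry of a branch $v$ satisfies $[v_k]=\pm[x_j]$, then $\cos v_k=\cos x_j$, and $v$ is an image of $x$ under the symmetries.
\end{lemma}

\begin{proof}
{\it Step 1. If $[v_k]=[x_j]\ne0$, for any $j$, then $v_k\equiv x_j$.}

Otherwise $v_k\equiv x_j+\pi$, and the two sines cancel. Adding Eq.~(\ref{rec}) for the two branches gives
\[
[x_{j+1}]+[x_{j-1}]+[v_{k+1}]+[v_{k-1}]=4[x_j]\,.
\]
By independence, all four terms equal $[x_j]$. Thus $x_{j\pm1}\in x_j+\pi\ZZ$, and $K\sin x_j=\pi q$ for an integer $q$. By induction, Eq.~(\ref{rec}) gives $x_i\equiv x_j+\pi n_i$ for all $i$, with $n_{i+1}=n_{i-1}+q$ modulo $2$. Then $x$ is $4$-periodic, a contradiction.

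{\it Step 2. There is $j$ with $[x_j]\ne0$ and $[x_{j+1}]+[x_{j-1}]\ne0$.}

At a constant entry, $[x_{j+1}]+[x_{j-1}]=0$ by Eq.~(\ref{rec}). So if the claim fails, $[x_{j+2}]=-[x_j]$ for every $j$. If $x_j$ is not constant, Step 1 with $v=-x$ gives $x_{j+2}\equiv-x_j$. If it is constant, both $x_j$ and $x_{j+2}$ lie in $\pi\ZZ$. In either case Eq.~(\ref{rec}) gives
\[
x_{j+3}+x_{j+1}\equiv-(x_{j+1}+x_{j-1})\,.
\]
The bracket lies in $\pi\ZZ$, so the minus sign can be dropped. Hence $x_{j+3}\equiv x_{j-1}$ for all $j$, again a contradiction.

{\it Step 3.} Take $j$ from Step 2, and let $[v_k]=\pm[x_j]$. After a shift and possibly an inversion of $v$, we have $k=j$ and, by Step 1, $v_j\equiv x_j$. In particular the cosines agree. Equation~(\ref{rec}) gives
\[
[v_{j+1}]+[v_{j-1}]=[x_{j+1}]+[x_{j-1}]\ne0\,.
\]
A nonzero sum of two elements of $\{0,\pm[\xi_1],\dots,\pm[\xi_d]\}$ determines its summands up to order. After reversing $v$ about $j$ if necessary, $[v_{j\pm1}]=[x_{j\pm1}]$. One of these two classes is nonzero, and there the entries agree by Step 1. So $v$ and $x$ agree at two consecutive sites, and hence everywhere.
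\end{proof}

\paragraph{Proof of Theorem~\ref{t:act}}

A cycle is a stationary point of $W-2\pi m\cdot x$. Along a branch, therefore,
\be
\frac{d\sigma}{dK}=-\frac1{2\pi}\sum_{j=1}^t\cos x_j\,.
\ee
So $d\Phi/dK$ is a linear combination of $1$ and the $\cos\xi_c$. Take a long family with $k_\gamma\ne0$, and let $x_j=\pm\xi_c+\pi n$ be the entry given by Lemma~\ref{l:priv}. No other family contributes to the coefficient of $\cos\xi_c$, and all contributions from $\gamma$ have the same sign. This coefficient is nonzero, and Lemma~\ref{l:ax}(ii) proves (a).

For (b), fix the periods, the vectors $m$, the integers $k_\gamma$ and a value of $\Phi$ in $2\pi\ZZ$. There are countably many choices. Work in the open set of values of $K$ and of the entries where no two sequences are related by a symmetry and the long ones are not $4$-periodic. There the equations for the cycles and for $\Phi$ define a real analytic set. It is a countable union of connected analytic manifolds~\cite{BM}.

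If $K$ were not constant on one of these manifolds, that manifold would contain an analytic arc parametrized by $K$. This contradicts (a). So only countably many $K$ occur. The same argument applies to the equation $\det H=0$, by the last assertion of Lemma~\ref{l:ax}. We let $\mathcal E$ be the union of all these values. \qed

\section{A quantum barrier at a KAM circle}\label{a:bar}

This appendix gives an operator form of Shnirelman's separation argument~\cite{Shn}, based on the Birkhoff normal form~\cite{Yoc}.

Let $\mathcal S$ be the space of smooth functions on the cylinder that are constant on $\{l\ge L\}$ and on $\{l\le-L\}$, for some $L$. A subset is called bounded if $L$ and the bounds on each derivative are uniform. The Weyl operator of $a=\sum_q\hat a_q(l)e^{iq\theta}$ is
\[
\Op(a)_{mn}=\hat a_{m-n}\big(\hbar(m+n)/2\big)\,.
\]
These operators are uniformly bounded on bounded subsets of $\mathcal S$. We use three standard expansions~\cite{Zw,BR}. Each holds to any order in $\hbar$ in operator norm, with coefficients in $\mathcal S$.
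\begin{enumerate}
\item[(W1)] $\Op(a)\Op(b)$ has symbol $ab+O(\hbar)$, uniformly on bounded sets. The coefficients are bilinear in derivatives of $a$ and $b$.
\item[(W2)] $U^\dagger\Op(a)U$ has symbol $a\circ F+O(\hbar^2)$.
\item[(W3)] For a real symbol $a=a_0+\hbar a_1+\cdots$ and real $\rho\in C_c^\infty(\RR)$, the operator $\rho(\Op(a))$ has symbol $\rho(a_0)+O(\hbar)$.
\end{enumerate}
In (W2) and (W3), real symbols give real coefficients.

Let $\Pi_0$ project onto $n<0$. Put $\|X\|_\Sigma=\sum_{m,n}|X_{mn}|$, which dominates the trace norm.

\begin{lemma}\label{l:bar}
Let $\Gamma$ be a KAM circle and $p>0$. For small $\hbar$ there is an orthogonal projection $\Pi$ such that:
\begin{enumerate}
\item[(i)] $(\Pi-\Pi_0)_{mn}=0$ unless $|m|,|n|\le L/\hbar$, with $L$ independent of $\hbar$;
\item[(ii)] $\|[\Pi,U]\|_\Sigma=O(\hbar^p)$;
\item[(iii)] for a fixed smooth $c$ of compact support, $\|\Pi\Op(c)\|_\Sigma=O(\hbar^p)$ if $c$ is supported above $\Gamma$, and $\|(1-\Pi)\Op(c)\|_\Sigma=O(\hbar^p)$ if it is supported below.
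\end{enumerate}
\end{lemma}

Fix an integer $M\ge p+6$. We call a function {\it flat} if it vanishes to infinite order on $\Gamma$.

\paragraph{Classical invariant}

Write $\Gamma=\{l=G(\theta)\}$, let $\phi(\theta)$ be the conjugating angle, and put $y=(l-G(\theta))\,d\theta/d\phi$. These coordinates preserve area, so
\[
F(\phi,y)=\big(\phi+\omega+O(y),\ y+O(y^2)\big)\,.
\]
Since $\omega/2\pi$ is Diophantine, every smooth function of $\phi$ with zero mean equals $h(\phi+\omega)-h(\phi)$ for a smooth $h$.

Suppose that $a=y+O(y^2)$ satisfies $a\circ F-a=y^kf(\phi)+O(y^{k+1})$ with $k\ge2$. This holds for $a=y$ and $k=2$. Adding a term $y^kh(\phi)$ to $a$ makes $f$ constant. The constant is zero. Otherwise, for small $s>0$, $F$ would move the curve $\{a=s\}$ strictly to one side and change the area between it and $\Gamma$.

Induction and Borel's lemma now give a real $a_0\in\mathcal S$ such that $a_0=y+O(y^2)$ and $a_0\circ F-a_0$ is flat. We choose it with the sign of $y$ everywhere, and equal to $\pm1$ at the two ends.

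Similarly, for each real $f\in\mathcal S$ there are real, smooth, compactly supported functions $h$ and $\rho$ such that
\be
f+h\circ F-h-\rho(a_0)\quad\text{is flat.}
\label{coh}
\ee
Indeed, at each order $y^k$, $k\ge0$, the mean over $\phi$ is absorbed into the $k$th Taylor coefficient of $\rho$, and the rest into $h$.

\paragraph{Quantum invariant}

Put
\[
A=\Op\Big(a_0+\sum_{k=2}^{M-1}\hbar^ka_k\Big)\,,\qquad \rho=\sum_{k=2}^{M-1}\hbar^k\rho_k\,,\qquad B=U^\dagger AU\,.
\]
By (W2) and (W3), the symbol of $B-A-\rho(A)$ is flat at order $\hbar^0$ and zero at order $\hbar$. At order $\hbar^k$, $k\ge2$, it is $f_k+a_k\circ F-a_k-\rho_k(a_0)$, where $f_k$ is real and depends only on earlier choices. Using Eq.~(\ref{coh}) successively, we obtain
\be
B=A+\rho(A)+\Op(r)+O(\hbar^M)\,,\qquad\sup|\rho|=O(\hbar^2)\,,
\label{BA}
\ee
where $r$ is real, flat and bounded in $\mathcal S$.

The symbol of $A$ is a function of $l$ plus a symbol $c$ supported in $|l|\le L-1$, for some $L$. A nonzero entry of $\Op(c)$ outside the box $|m|,|n|\le L/\hbar$ has $|m-n|\ge2/\hbar$. The moduli of these entries therefore add up to $O(\hbar^\infty)$. We delete them. Equation~(\ref{BA}) still holds, since functions in $C_c^\infty$ are operator Lipschitz.

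Now $A$ equals $\sgn n$ outside the box, so it has $O(1/\hbar)$ distinct eigenvalues. We can thus choose $\lambda$ with $|\lambda|\le\sqrt\hbar$ at distance at least ${\rm const}\cdot\hbar^{3/2}$ from all of them. Let $\Pi$ be the spectral projection of $A$ below $\lambda$. It satisfies (i).

\paragraph{Localization of eigenvectors}

Let $Z$ be $A$ or $B$, and let $P$ be its spectral projection for an eigenvalue $\alpha\le\sqrt\hbar$. We claim that
\be
\Op(f)P=O(\hbar^M)\quad\text{if $f$ vanishes below $\Gamma$,}
\label{div}
\ee
uniformly in $\alpha$ and for $f$ in bounded subsets of $\mathcal S$.

The leading symbol $z_0$ of $Z$ is $a_0$ or $a_0\circ F$. Above $\Gamma$ it is at least a positive constant times $\min(y,1)$. Put $q=f/(z_0-\min(\alpha,0))$ above $\Gamma$, and $q=0$ elsewhere. Since $f$ is flat, $q$ is bounded in $\mathcal S$ uniformly in $\alpha$. By (W1) and $\max(\alpha,0)\le\sqrt\hbar$,
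\[
\Op(q)(Z-\alpha)=\Op(f)+\sqrt\hbar\,\Op(\tilde f)+O(\hbar^M)\,,
\]
where $\tilde f$ is again bounded in $\mathcal S$ and vanishes below $\Gamma$. The left side annihilates $P$. Iterating $2M$ times proves Eq.~(\ref{div}).

The same proof works when $\alpha\ge-\sqrt\hbar$ and $f$ vanishes above $\Gamma$. Taking adjoints and summing over eigenvalues gives the two estimates of (iii) in operator norm, with error $O(\hbar^{M-1})$.

\paragraph{The commutator}

The operators $A$ and $B$ have the same eigenvalues. Let $P_\alpha$ and $Q_\beta$ be their respective spectral projections. Since $r$ is flat, it splits as $r_++r_-$ into smooth parts supported on the two sides of $\Gamma$. By Eq.~(\ref{BA}),
\[
\big(\beta-\alpha-\rho(\alpha)\big)Q_\beta P_\alpha=Q_\beta\Op(r_++r_-)P_\alpha+O(\hbar^M)\,.
\]
Let $\alpha$ and $\beta$ lie on opposite sides of $\lambda$. By Eq.~(\ref{div}) and its counterpart, one of $\Op(r_\pm)$ is negligible on $P_\alpha$ and the other on $Q_\beta$. The factor on the left has modulus at least ${\rm const}\cdot\hbar^{3/2}$. Hence $Q_\beta P_\alpha=O(\hbar^{M-3/2})$.

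The difference $U^\dagger\Pi U-\Pi$ is a signed sum of $O(\hbar^{-2})$ such products. So $\|[\Pi,U]\|=O(\hbar^{M-7/2})$.

It remains to pass to $\|\cdot\|_\Sigma$. The Bessel function bound gives
\[
|U_{mn}|=|J_{m-n}(K/\hbar)|\le\frac{(K/2\hbar)^{|m-n|}}{|m-n|!}\,.
\]
Together with (i), it shows that the entries of $[\Pi,U]$ outside a box of side $O(1/\hbar)$ contribute $O(\hbar^\infty)$. The same is true of the operators in (iii), by the decay of $\hat c_q$. The box has $O(\hbar^{-2})$ entries, each bounded by the operator norm. As $M\ge p+6$, this proves (ii) and (iii). \qed

\section{Counting the degenerate quasi-energies}\label{a:count}

\paragraph{Proof of Theorem~\ref{t:lev}(a)}

We use a commutator bound in the spirit of Putnam's inequality~\cite{Put}. Let $\ket{j,\kappa}$ be the eigenvectors of $U_\kappa$. Let $\Psi$ be the $N$-periodic operator whose matrices, in the sense of Eq.~(\ref{bloch}), are
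\[
\Psi_\kappa=\sum_j\sgn\big(E_j'(\kappa)\big)\,e^{iE_j(\kappa)}\ket{j,\kappa}\bra{j,\kappa}\,,\qquad 0\le\kappa<2\pi\,.
\]
It commutes with $U$, and $\|\Psi\|\le1$. Denote the Fourier coefficients of $U_\kappa$ and $\Psi_\kappa$ by $U^{(d)}$ and $\Psi^{(d)}$.

In blocks of size $N$, the $(k+d,k)$ block of $[\Pi_0,U]$ is $(1_{k+d<0}-1_{k<0})U^{(d)}$. The bracket sums over $k$ to $-d$. Hence
\[
\Tr\big(\Psi[\Pi_0,U]\big)=-\sum_dd\,\Tr\big(\Psi^{(-d)}U^{(d)}\big)=\frac i{2\pi}\int_0^{2\pi}\Tr\big(\Psi_\kappa\,\partial_\kappa U_\kappa\big)\,d\kappa=g_N\,.
\]
The last step uses $\braket{j,\kappa|\partial_\kappa U_\kappa|j,\kappa}=-iE_j'e^{-iE_j}$.

Since $\Pi-\Pi_0$ has finite rank and $\Psi$ commutes with $U$, replacing $\Pi_0$ by $\Pi$ does not change this trace. Therefore
\be
g_N\le\|[\Pi,U]\|_\Sigma\,,
\ee
and Lemma~\ref{l:bar} gives $g_N=O(N^{-\infty})$. The statement on $u_N$ follows from $|E_j(0)-E_j(\pi)|\le2\pi g_N$. \qed

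\paragraph{Parity doublets}

Let $\Omega$ be bounded below and above by KAM circles with rotation numbers $0<\omega_1<\omega_2<\pi$. Invariant circles of a twist map with different rotation numbers are disjoint, and are ordered as their rotation numbers~\cite{Meiss}. So the annuli $\pm\Omega+(0,2\pi k)$, $k\in\ZZ$, are pairwise disjoint. Let $\Pi_1$ and $\Pi_2$ be the projections of Lemma~\ref{l:bar} for the two circles, with exponent $p+2$. Put $Q=\Pi_2-\Pi_1$.

For $\|X\|_\Sigma<\infty$, let $X^\flat$ be the $N\times N$ matrix obtained by summing the entries of $X$ over residue classes modulo $N$ in both indices. Then $\|X^\flat\|\le\|X\|_\Sigma$. If $V$ is $N$-periodic with summable columns, and $V_0$ is defined as in Eq.~(\ref{bloch}), then $(XV)^\flat=X^\flat V_0$ and $(VX)^\flat=V_0X^\flat$. In particular, $[Q^\flat,U_0]=O(\hbar^{p+2})$.

Take a smooth $c$ with $0\le c\le1$ and compact support inside $\Omega$. Let $\bar c$ be its $2\pi$-periodic extension in $l$. The matrix $C=\Op(\bar c)_0=\Op(c)^\flat$ is the Weyl quantization of $\bar c$ on the torus. Put $C'=\mathcal IC\mathcal I$, where the parity $\mathcal I:n\to-n$ commutes with $U_0$. Then $C'$ quantizes $\bar c(-\theta,-l)$.

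Apply Lemma~\ref{l:bar}(iii) to each translate of $c$ and of its inversion. Translates lying in $|l|>L+1$ contribute $O(\hbar^\infty)$ in total, because $Q$ is supported in the box. We obtain $Q^\flat C=C+o(1)$ and $Q^\flat C'=o(1)$ in norm. The Hermitian matrix $T=Q^\flat-\mathcal IQ^\flat\mathcal I$ therefore satisfies
\be
\mathcal IT=-T\mathcal I\,,\qquad[T,U_0]=O(\hbar^{p+2})\,,\qquad T(C-C')=C+C'+o(1)\,.
\ee

Work in a common eigenbasis of $U_0$ and $\mathcal I$. The entries of $T$ between levels more than $N^{-p}$ apart are $O(N^{-2})$. Deleting them gives a Hermitian matrix $\tilde T$ with $\|\tilde T-T\|=O(1/N)$. So $\tilde T(C-C')=C+C'+o(1)$.

The symbol of $C+C'$ lies between $0$ and $1$. By the standard norm and trace estimates on the torus~\cite{BDB}, $\tilde T(C-C')$ has norm at most $1+o(1)$ and trace $N[\int c/2\pi^2+o(1)]$. Hence
\[
{\rm rank}\,\tilde T\ge N\Big[\frac1{2\pi^2}\int c\,d\theta\,dl-o(1)\Big]\,.
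\]

The even-odd block of $\tilde T$ has half the rank of $\tilde T$, so it has a nonzero minor of that order. A nonzero term in the expansion of this minor matches distinct even levels with distinct odd levels, each pair within $N^{-p}$. Taking the supremum over $c$ and $\Omega$ proves the first assertion of Theorem~\ref{t:eta}.

\paragraph{The parameters $\eta$ and $\zeta$}

Use doublets with splitting at most $N^{-p-1}=o(\delta)$. Put $s_j=2$ if level $j$ belongs to a doublet and $s_j=1$ otherwise. Then $\sum_js_j\ge(1+\mathcal A-o(1))N$.

In Eq.~(\ref{etazeta}), level $j$ contributes at least $s_j-o(1)$ to $N\eta$. A pair $j<k$ that is not itself a doublet contributes at least $s_js_k-o(1)$ to $\binom N2\zeta$, since either level can be replaced by its partner. Only $O(N)$ pairs are doublets. Summing gives both inequalities.

By the symmetries of $F$, a KAM circle can be moved to one with rotation number in $(0,\pi)$. A KAM circle of a smooth area-preserving twist map is accumulated by other KAM circles~\cite{Yoc}, so $\mathcal A>0$. Finally, fix Diophantine rotation numbers close to $0$ and to $\pi$. By the KAM theorem, the corresponding circles exist for small $K$ and become horizontal as $K\to0$. Hence $\mathcal A\to1$. \qed

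\end{document}
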